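\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ob}{\overline\Omega}

\begin{document}

\title{\large\bf Global boundedness and persistence in a higher-dimensional chemotaxis--haptotaxis system modeling cancer invasion with tissue remodeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the no-flux problem for the Chaplain--Lolas model of cancer invasion
\begin{equation*}
\left\{
\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w),\\
\tau v_t=\Delta v-v+u,\\
w_t=-vw+\eta w(1-u-w)
\end{array}
\right.
\end{equation*}
with positive parameters in a smoothly bounded domain $\Omega\subset\mathbb R^n$, $n\ge3$. Under the single condition $\mu>\frac{n\chi}4$, we prove that smooth initial data of any size generate a global bounded classical solution. Moreover, $u$ eventually stays between two positive constants which do not depend on the data. No restriction is placed on the haptotactic sensitivity $\xi$, the remodeling rate $\eta$, the constant $\tau$ or the shape of $\Omega$. The proof rests on a scale-invariant estimate involving no derivative of $w$, and on the fact that a concentration of cells destroys the surrounding tissue at an algebraic rate.
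\end{abstract}

\section{Introduction}
A solid tumor becomes invasive when its cells break down the extracellular matrix (ECM) and migrate through it. The cells follow the gradient of a diffusible enzyme which they secrete (chemotaxis) and the gradient of the immobile matrix (haptotaxis), while the tissue renews itself wherever there is room. Chaplain and Lolas \cite{CL} described these processes by
\begin{equation}\label{CL}
\left\{
\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w),&x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
w_t=-vw+\eta w(1-u-w),&x\in\Omega,\ t>0,
\end{array}
\right.
\end{equation}
where $u$, $v$ and $w$ are the densities of cancer cells, enzyme and ECM in a bounded domain $\Omega\subset\mathbb R^n$.

For $w\equiv0$ this is the Keller--Segel system with logistic source. Winkler \cite{W10} proved boundedness in convex domains for large $\mu$; when $\tau=1$, his argument based on $u+\frac\chi2|\nabla v|^2$ requires $\mu>\frac{n\chi}{4}$. See \cite{Jiang} for a recent explicit criterion. Some restriction on $\mu/\chi$ is to be expected for $n\ge3$, because parabolic--elliptic versions admit blow-up when this ratio is small \cite{Fuest,LWZ}. If haptotaxis is included but remodeling is neglected ($\eta=0$), boundedness for large $\mu/\chi$ is known in three and higher dimensions \cite{Cao,WK}. In that case $w$ is determined by the comparatively regular function $v$ alone.

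Remodeling changes the problem, since $\nabla w$ is then a time integral involving $\nabla u$. In the plane, global solvability and boundedness have been established in \cite{TW14,PW17,PW18,Jin}; see also \cite{MX} for a critical mass phenomenon. In three dimensions, the results known to us need small data \cite{PW18}, a superquadratic damping \cite{Jin}, or the absence of chemotaxis \cite{Tao}. The obstacle appears after the substitution $a=ue^{-\xi w}$, which removes the haptotactic flux but creates the source $\xi\eta wua$. This source is quadratic and may exceed the logistic damping. The same obstacle occurs in the virotherapy model of \cite{AET}, in which cells also act directly on the matrix. There Wang and Xu \cite{WX} obtained three-dimensional global solutions, and their large time behavior, by neglecting the renewal of the ECM and taking the initial ECM density, among other data, to be small.

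The purpose of this work is to overcome this obstacle for the full system \eqref{CL}, with renewal and without any smallness of the data. We impose
\begin{equation}\label{bc}
(\nabla u-\xi u\nabla w)\cdot\nu=\nabla v\cdot\nu=0\ \hbox{ on }\partial\Omega,\qquad (u,v,w)|_{t=0}=(u_0,v_0,w_0),
\end{equation}
where $\nu$ is the outer normal, and assume that
\begin{equation}\label{data}
\left\{\begin{array}{l}
u_0,v_0,w_0\in C^{2+\vartheta}(\ob)\hbox{ for some }\vartheta\in(0,1)\hbox{ are nonnegative},\ u_0\not\equiv0,\\
(\nabla u_0-\xi u_0\nabla w_0)\cdot\nu=\nabla v_0\cdot\nu=0\ \hbox{ on }\partial\Omega.
\end{array}\right.
\end{equation}

\begin{theorem}\label{main}
Let $n\ge3$, let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary, and let $\chi,\xi,\eta,\tau>0$ and
\begin{equation}\label{mu}
\mu>\frac{n\chi}{4}.
\end{equation}
Then for all data satisfying \eqref{data}, problem \eqref{CL}--\eqref{bc} has a unique global nonnegative solution in $(C^{2,1}(\ob\times[0,\infty)))^3$, and
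\begin{equation}\label{bd}
\sup_{t>0}\left\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|w(\cdot,t)\|_{L^\infty(\Omega)}\right\}<\infty .
\end{equation}
Moreover, there is $K_*=K_*(\Omega,\chi,\xi,\eta,\tau,\mu)>0$ such that every such solution satisfies
\begin{equation}\label{upper}
\limsup_{t\to\infty}\left\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|w(\cdot,t)\|_{L^\infty(\Omega)}\right\}\le K_*
\end{equation}
as well as
\begin{equation}\label{lower}
\liminf_{t\to\infty}\ \min_{x\in\ob}u(x,t)\ge\frac1{K_*}.
\end{equation}
\end{theorem}

To our knowledge, global classical solvability of \eqref{CL} for large data was open in three dimensions for every value of $\mu$. Condition \eqref{mu} is the classical one for the system without matrix, so haptotaxis and remodeling of arbitrary strength require no additional damping. By \eqref{lower}, tissue renewal never eliminates the tumor, although the tumor-free state $(0,0,1)$ is linearly neutral; for $w\equiv0$, persistence of the total mass is due to \cite{TW15}. We do not claim that \eqref{mu} is optimal, nor that solutions converge to an equilibrium.

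Our approach has three main steps. In Section 3 we bound the scale-invariant quantity $r^{2-n}\iint u^2$ on all parabolic cylinders of radius $r$ (Lemma \ref{morrey}). For this we localize the functional of \cite{W10} by a heat kernel. The haptotactic error turns out to be sublinear in the quantity being estimated, because $\int uw\,dt$ is bounded at each point of $\Omega$. In Section 4 we prove an $\ve$-regularity statement in the spirit of \cite{CKN} which tolerates an arbitrarily rough matrix, together with a matching lower bound (Lemmas \ref{epsreg} and \ref{low}). These show that a large value of $u$ at $(x_0,t_0)$ forces $u\ge c/(t_0-t)$ in a backward paraboloid. Hence $w$ is algebraically small there, and a second weighted estimate limits the size of $u(x_0,t_0)$ (Lemma \ref{sup}). Persistence is proved in Section 5.

Several tools are borrowed: Hedberg's inequality \cite{Hed}, De Giorgi's iteration \cite{LSU}, test functions of the type used in \cite{KM}, Moser's logarithmic estimate \cite{Moser}, and the use of Newtonian potentials to deal with unequal diffusivities \cite{CGV}. That consumption of an attractant opposes concentration is also central to the recent work of Shi, Wang and Yang \cite{SWY1,SWY2} on chemotaxis-consumption systems. Their attractant diffuses, and their cells produce no signal.

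\section{Preliminaries}
The hypotheses of Theorem \ref{main} are assumed throughout. We write
$$
m=e^{\xi w},\qquad a=\frac um,\qquad f=\mu u(1-u-w),\qquad g=1+v+|\nabla v| .
$$
The first equation in \eqref{CL} then reads $(ma)_t=\nabla\cdot(m\nabla a-\chi u\nabla v)+f$ with $\partial_\nu a=0$, or
\begin{equation}\label{aeq}
a_t=\Delta a+(\xi\nabla w-\chi\nabla v)\cdot\nabla a-\chi\xi a\nabla v\cdot\nabla w-\chi a\Delta v+\frac fm-\xi aw_t .
\end{equation}
The following local theory is standard; compare \cite{PW18} and \cite[Section 4]{WX} for $n=3$.

\begin{lemma}\label{local}
There are $T_{max}\in(0,\infty]$ and a unique nonnegative solution in $(C^{2,1}(\ob\times[0,T_{max})))^3$. For $t>0$ we have $u>0$ in $\ob$ and $\nabla v\in C^{2,1}$. If $T_{max}<\infty$, then $u$ is unbounded in $\Omega\times(0,T_{max})$.
\end{lemma}
\begin{proof}
Fix $q>n+2$ and seek $(a,v,w)$ in $X=W^{1,2q}\times W^{2,2q}_N\times W^{1,2q}$, where $N$ indicates the Neumann condition. Once $w_t$ is replaced using its equation, the lower order terms in \eqref{aeq} are locally Lipschitz from $X$ to $L^q$. The reaction terms of the other two equations are locally Lipschitz from $X$ to $W^{1,2q}$. For $t\le1$ the Neumann heat semigroup maps $L^q$ to $W^{1,2q}$ with norm at most $Ct^{-\frac12-\frac n{4q}}$, and $W^{1,2q}$ to $W_N^{2,2q}$ with norm at most $Ct^{-\frac12}$. The contraction principle gives a unique solution, which can be continued as long as it is bounded in $X$. By maximal $L^q$ regularity, $\nabla a$ and $\nabla v$ are H\"older continuous, and by the third equation so is $\nabla w$. Schauder theory \cite{LSU} and the strong maximum principle now give the stated regularity and positivity.

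Suppose that $T_{max}<\infty$ and that $u$ is bounded. Then $v$, $\nabla v$, $w$ and $w_t$ are bounded, and $\Delta v\in L^q(\Omega\times(0,T_{max}))$. We apply maximal regularity to \eqref{aeq} and use Young's inequality with $\|\nabla a\|_{L^{2q}}^{2}\le C\|a\|_{L^\infty}\|a\|_{W^{2,q}}$ to get
$$
\int_0^t\left(\|a_t\|_{L^q}^q+\|a\|_{W^{2,q}}^q+\|\nabla a\|^{2q}_{L^{2q}}\right)\le C+C\int_0^t\|\nabla w\|_{L^{2q}}^{2q}\qquad(t<T_{max}).
$$
Since $|\nabla w_t|\le C(1+|\nabla a|+|\nabla w|)$, the right-hand side also bounds $\|\nabla w(\cdot,t)\|_{L^{2q}}^{2q}$, with a larger $C$. By Gronwall's lemma all these quantities are bounded. Hence $a$, $w$ and $u$ are bounded in $W^{1,2q}$, and then $v$ is bounded in $W^{2,2q}$. This contradicts maximality.
\end{proof}

In Sections 2--4, $C$ and $c$ denote positive constants which may depend on the parameters and the initial data, but not on the points, times and radii under consideration.

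\begin{lemma}\label{basic}
For all $x\in\ob$ and $t\in[0,T_{max})$,
\begin{equation}\label{b1}
w(x,t)+\io u(\cdot,t)+\|v(\cdot,t)\|_{H^1(\Omega)}+\int_{(t-1)_+}^t\io u^2\le C
\end{equation}
and
\begin{equation}\label{budget}
\int_{(t-1)_+}^t(uw)(x,s)\,ds\le C .
\end{equation}
If $T_{max}=\infty$, these bounds hold for all large $t$ with $C$ independent of the data.
\end{lemma}
\begin{proof}
We integrate, in turn, the inequalities $w_t\le\eta w(1-w)$,
$$
\frac d{dt}\io u\le\mu\io u-\mu\io u^2,\qquad \tau\frac d{dt}\|v\|_{H^1}^2+\|v\|_{H^1}^2\le\io u^2,
$$
and $\eta uw\le-w_t+\frac\eta4$.
\end{proof}

For $P=(x,t)\in\ob\times[0,T_{max})$ and $r>0$ let
$$
B_r(x)=\{x'\in\Omega:|x'-x|<r\},\qquad Q_r(P)=B_r(x)\times((t-r^2)_+,t),
$$
and let $d((x,t),(x',t'))=\max\{|x-x'|,|t-t'|^{1/2}\}$. We fix $r_\Omega\in(0,1]$ so small that for $r\le r_\Omega$ each $B_r(x)$ is star-shaped with respect to a ball of radius $r/8$. These sets then satisfy the Poincar\'e inequality with constant $Cr$. With $\sigma=\frac1n$ and $p=1+\sigma$, we put
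$$
\begin{array}{ll}
\displaystyle Y(P,r)=r^{-n}\iint_{Q_r(P)}u,&\displaystyle H(P,r)=r^2\Big(r^{-n-2}\iint_{Q_r(P)}u^p\Big)^{1/p},\\[4mm]
\displaystyle D(P,r)=r^{2-n}\iint_{Q_r(P)}u^2,\qquad&\displaystyle G(P,r)=r^{2-n}\iint_{Q_r(P)}g^4 .
\end{array}
$$
By H\"older's inequality, $Y\le CH$ and $H\le CD^{1/2}$.

We use the Gaussian estimates for the Neumann heat kernel $\Gamma=\Gamma(s,x,x')$ of $\Omega$ \cite{EI,CK}. For each $s_0>0$ there is $C$ such that for $0<s\le s_0$,
\begin{equation}\label{gauss}
\Gamma+s^{\frac12}|\nabla_x\Gamma|+s|\partial_s\Gamma|\le Cs^{-\frac n2}e^{-\frac{|x-x'|^2}{Cs}},\qquad
\Gamma\ge \frac1Cs^{-\frac n2}e^{-\frac{C|x-x'|^2}{s}} .
\end{equation}
By the semigroup property, $\Gamma$ and $\nabla_x\Gamma$ are bounded for $s\ge s_0$.

\begin{lemma}\label{signal}
For all $P\in\ob\times[0,T_{max})$,
\begin{equation}\label{pot}
g(P)\le C+C\int_0^1Y(P,\rho)\frac{d\rho}{\rho^2}.
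\end{equation}
If $T_{max}=\infty$, then $C$ is independent of the data for all large times.
\end{lemma}
\begin{proof}
We use the variation-of-constants formula for $v$. The contribution of $v_0$ decays in $W^{1,\infty}$. The contribution of the source outside $Q_1(P)$ is at most $C\int_0^te^{-(t-s)/\tau}\|u(\cdot,s)\|_{L^1}ds$. By \eqref{gauss}, the rest is at most $C\iint_{Q_1(P)}d(P,\cdot)^{-n-1}u$. Fubini's theorem and \eqref{b1} give \eqref{pot}.
\end{proof}

The local arguments use only the following structure, in which $b=\chi\nabla v$:
\begin{equation}\label{struct}
\left\{\begin{array}{l}
u=ma,\quad (ma)_t=\nabla\cdot(m\nabla a-ub)+f,\quad (m\nabla a-ub)\cdot\nu=0,\\[1mm]
1\le m\le C,\quad |b|\le Cg,\quad -C(u+g^2)\le m_t\le C,\\[1mm]
-C(u^2+u)\le f\le\mu ug-\mu u^2 .
\end{array}\right.
\end{equation}
To \emph{rescale at} $(P,r)$, where $P=(x,t)$ and $r\le1$, means to replace $u,a,g,b,f,m,w$ by $r^2u,r^2a,rg,rb,r^4f,m,w$, evaluated at $(x+rx',t+r^2t')$. This preserves \eqref{struct} with the same constants. The embedding $H^1\subset L^{2n/(n-2)}$ holds uniformly on the dilated domains. The images of $B_{r\rho}(x)$ and $Q_{r\rho}(P)$ are denoted by $B_\rho$ and $Q_\rho$. The quantities $Y,H,D,G$ at radius $r\rho$ become the same quantities at radius $\rho$.

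Let $\Phi\in W^{2,\infty}_{loc}((0,\infty))$ be convex and let $\zeta$ be Lipschitz. Since $(m\Phi(a))_t=\Phi'(a)(ma)_t+m_t(\Phi-a\Phi')$, an integration by parts and Young's inequality give
\begin{equation}\label{ren}
\begin{split}
\frac d{dt}\int m\Phi\zeta^2+\frac12\int\Phi''|\nabla a|^2\zeta^2\le{}&C\int\Big(a^2\Phi''g^2\zeta^2+\frac{\Phi'^2}{\Phi''}|\nabla\zeta|^2\Big)+2\int m\Phi\zeta\zeta_t\\
&+\int\big(f\Phi'+m_t(\Phi-a\Phi')\big)\zeta^2 .
\end{split}
\end{equation}
Here $\Phi$ and its derivatives are evaluated at $a$, and $\Phi'^2/\Phi''$ is zero where $\Phi'=0$. The factor $g^2$ may be replaced by $|b|^2$.

\section{A priori estimates at the critical scaling}
Fix $T<T_{max}$, and consider the finite number
\begin{equation}\label{S}
S=1+\sup\Big\{r^{2-n}\int_{B_r(x)}u(\cdot,t)+D((x,t),r):\ x\in\ob,\ 0\le t\le T,\ 0<r\le4\Big\}.
\end{equation}
We shall bound $S$ independently of $T$. In this section all points belong to $\ob\times[0,T]$, and constants do not depend on $T$ or $S$.

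\begin{lemma}\label{hed}
For $r\le2$ we have
\begin{equation}\label{G}
G(P,r)\le CS\,D(P,2r)+C\Big(r+r\int_r^2Y(P,2\rho)\frac{d\rho}{\rho^2}\Big)^4 .
\end{equation}
In particular, $G(P,r)\le CS^2$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the parabolic maximal function of $u\mathbf 1_{Q_{2r}(P)}$, and let $P'\in Q_r(P)$. For $\rho\le r$,
$$
\rho^{-2}Y(P',\rho)\le C\min\{\mathcal M(P'),S^{1/2}\rho^{-2}\},
$$
and the integral of the right-hand side over $\rho>0$ is at most $CS^{1/4}\mathcal M(P')^{1/2}$. For $\rho\ge r$ we have $Y(P',\rho)\le2^nY(P,2\rho)$. We insert these bounds into \eqref{pot}, take fourth powers and use the maximal theorem in $L^2$. The last assertion follows from $D\le S$ and $Y\le CS^{1/2}$.
\end{proof}

The next lemma controls the haptotactic part of the flux. It is essential that the power of $S$ is less than one.

\begin{lemma}\label{flux}
For $r\le1$ we have
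\begin{equation}\label{f1}
r^{1-n}\iint_{Q_r(P)}w|\nabla a|\le CS^{\frac78}\Big(\sup_{Q_r(P)}w\Big)^{\frac34}
\end{equation}
as well as
\begin{equation}\label{f2}
r^{1-n}\iint_{Q_r(P)}|\nabla a|\le CS^{\frac78}\,Y(P,r)^{\frac14}.
\end{equation}
\end{lemma}
\begin{proof}
Rescale at $(P,r)$, and use \eqref{ren} with $\Phi(s)=-2\sqrt s$ and $\zeta=\min\{1,(2-|x'|)_+\}$. When we integrate in time, the term at the lower end has a favorable sign. Hence, by \eqref{struct} and Lemma \ref{hed},
\begin{align*}
\iint_{Q_1}a^{-\frac32}|\nabla a|^2&\le C\int_{B_2}a^{\frac12}(\cdot,0)+C\iint_{Q_2}a^{\frac12}(1+u+g^2)\\
&\le CS^{\frac12}+C\Big(\iint_{Q_2}u\Big)^{\frac12}\Big(\iint_{Q_2}(1+u^2+g^4)\Big)^{\frac12}\le CS^{\frac54}.
\end{align*}
In the rescaled variables, \eqref{budget} gives $\iint_{Q_1}uw\le C$. Therefore
$$
\iint_{Q_1}w^2a^{\frac32}\le\big(\sup_{Q_1}w\big)^{\frac32}\Big(\iint_{Q_1}uw\Big)^{\frac12}\Big(\iint_{Q_1}u^2\Big)^{\frac12}\le CS^{\frac12}\big(\sup_{Q_1}w\big)^{\frac32},
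$$
and similarly $\iint_{Q_1}a^{3/2}\le S^{1/2}Y(P,r)^{1/2}$. Both claims follow from the Cauchy--Schwarz inequality.
\end{proof}

Assumption \eqref{mu} enters only through the following inequality.

\begin{lemma}\label{weighted}
Let $h=\frac\chi2|\nabla v|^2$. There is $\kappa>0$ such that for every smooth $\varphi\ge0$ with $\partial_\nu\varphi=0$,
\begin{equation}\label{W}
\begin{split}
\frac d{dt}\io(u+\tau h)\varphi+\kappa\io u^2\varphi\le{}&\io a(m\varphi_t+\Delta\varphi)+\io h(\tau\varphi_t+\Delta\varphi)\\
&+C\io w|\nabla a||\nabla\varphi|+C\io g^2(\varphi+|\nabla\varphi|).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
We add the identities
\begin{align*}
u_t&=\nabla\cdot(m\nabla a)-\chi\nabla u\cdot\nabla v-\chi u\Delta v+f,\\
\tau h_t&=\Delta h-\chi|\nabla^2v|^2-2h+\chi\nabla u\cdot\nabla v .
\end{align*}
Here $|\Delta v|\le\sqrt n|\nabla^2v|$, and by \eqref{mu} the quadratic form $\chi s_1^2-\chi\sqrt n\,s_1s_2+\mu s_2^2$ is positive definite. After absorbing the term $\mu u$, we find $\kappa>0$ with
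$$
(u+\tau h)_t+\kappa(u^2+|\nabla^2v|^2)\le\nabla\cdot(m\nabla a)+\Delta h+C .
$$
We multiply by $\varphi$ and integrate. First,
$$
\io\varphi\nabla\cdot(m\nabla a)=\io a\Delta\varphi-\io(m-1)\nabla a\cdot\nabla\varphi,\qquad 0\le m-1\le Cw .
$$
Next, the Neumann condition for $v$ implies $\partial_\nu h\le Ch$ on $\partial\Omega$ \cite[Lemma 4.2]{MS}. The trace embedding $W^{1,1}(\Omega)\subset L^1(\partial\Omega)$ thus gives
$$
\io\varphi\Delta h-\io h\Delta\varphi\le C\int_{\partial\Omega}h\varphi\le\kappa\io|\nabla^2v|^2\varphi+C\io g^2(\varphi+|\nabla\varphi|).
$$
As $g\ge1$, this proves \eqref{W}.
\end{proof}

Given $P_0=(x_0,t_0)$ and $r\le1$, let $d_r=r+d(\cdot,P_0)$. For $F\ge0$ and $\beta>0$, a dyadic decomposition shows that
\begin{equation}\label{dyadic}
\int_{(t_0-1)_+}^{t_0}\io Fd_r^{-\beta}\le C\sum_{\rho}\rho^{-\beta}\iint_{Q_\rho(P_0)}F+C\sup_{x\in\ob}\iint_{Q_1(x,t_0)}F,
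\end{equation}
where the sum is over the radii $\rho=2^jr\le1$, $j\ge0$.

\begin{lemma}\label{morrey}
We have $S\le C$. Consequently $Y$, $H$ and $D$ are uniformly bounded for $r\le4$, and $G$ for $r\le2$, at all points of $\ob\times[0,T_{max})$.
\end{lemma}
\begin{proof}
Let $P_0=(x_0,t_0)$, $r\le1$ and $t_1=(t_0-1)_+$. On $(t_1,t_0)$ we use \eqref{W} with
$$
\varphi(x,t)=\Gamma\Big(\frac{r^2+t_0-t}{\tau},x,x_0\Big).
$$
Then $\tau\varphi_t+\Delta\varphi=0$. By \eqref{gauss}, $\varphi\ge cr^{-n}$ on the closure of $Q_r(P_0)$, and
$$
\varphi+|\nabla\varphi|\le Cd_r^{-n-1},\qquad|\varphi_t|+|\Delta\varphi|\le Cd_r^{-n-2}.
$$
At time $t_1$ we have $\io(u+\tau h)\varphi\le C$. This follows from $\io\varphi=1$ if $t_1=0$, and from $\varphi\le C$ and \eqref{b1} otherwise. By Lemmas \ref{hed} and \ref{flux}, on every cylinder of radius $\rho\le1$,
$$
\iint u\le CS^{\frac12}\rho^n,\qquad\iint w|\nabla a|\le CS^{\frac78}\rho^{n-1},\qquad\iint g^2\le CS\rho^n .
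$$
We integrate \eqref{W}, apply \eqref{dyadic} and multiply by $r^2$ to obtain
$$
r^{2-n}\int_{B_r(x_0)}u(\cdot,t_0)+D(P_0,r)\le C_0\big(S^{\frac78}+rS\big)
$$
with some $C_0\ge1$. We use this for $r\le\frac1{4C_0}$. For $\frac1{4C_0}\le r\le4$, the left-hand side is bounded by \eqref{b1}. Hence
\begin{equation}\label{close}
S\le C+C_0S^{\frac78}+\frac S4,
\end{equation}
which proves the lemma.
\end{proof}

Splitting the integral in \eqref{pot} at $\rho=r$, we also obtain for $r\le1$ that
\begin{equation}\label{gsup}
u\le Lr^{-2}\ \hbox{ in }Q_{2r}(P)\quad\hbox{implies}\quad g\le C(L)r^{-1}\ \hbox{ in }Q_r(P).
\end{equation}

\section{Global solvability}
The bound in Lemma \ref{morrey} is scale invariant and need not be small, so it does not yet exclude blow-up. We first show that smallness at one scale passes to all smaller scales. Let $E=H+D$.

\begin{lemma}\label{step}
There is $C_1>0$ with the following property. For each $\theta=2^{-J}$, $J\ge1$ an integer, there is $\ve_\theta\in(0,1)$ such that if $P=(x,t)$, $r\le1$, $r^2<t$ and
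$$
E(P,r)+G(P,r)\le\ve\le\ve_\theta,
$$
then $E(P,\theta r)\le C_1\theta\ve$.
\end{lemma}
\begin{proof}
Rescale at $(P,r)$. On $Q_1$ we have $\iint u^p\le\ve^p$, $\iint u^2\le\ve$ and $\iint g^4\le\ve$. Since $n\ge3$, we have $p\le2-2\sigma$, and thus
\begin{equation}\label{err}
\iint_{Q_1}a^{1-\sigma}(u+g^2)\le\iint_{Q_1}\big(u^{2-\sigma}+u^{2-2\sigma}+g^4\big)\le5\ve .
\end{equation}
Define $\Psi\in C^1([0,\infty))$ by $\Psi=0$ on $[0,1]$ and $\Psi''(s)=s^{-p}$ for $s>1$. Then $0\le\Psi'\le n$ and $0\le s\Psi'-\Psi\le2s^{1-\sigma}$, while $\Psi'\ge c$ and $\Psi\ge cs$ for $s\ge2$. For $k\ge\ve$ and $\frac12\le\rho'<\rho\le1$, put
$$
A(k,\rho)=\iint_{Q_\rho\cap\{a>k\}}\Big(\frac ak\Big)^p,\qquad N=\frac{A(k,\rho)+\ve^\sigma}{(\rho-\rho')^2},\qquad y=\Big(\Big(\frac ak\Big)^{\frac{1-\sigma}2}-1\Big)_+ .
$$
We apply \eqref{ren} with $\Phi(s)=\Psi(s/k)$ and a standard cutoff $\zeta$ which equals one on $Q_{\rho'}$ and vanishes for $|x'|\ge\rho$ and for $t'\le-\rho^2$. The term $-\mu u^2$ in the upper bound for $f$ is moved to the left. For the term $\mu ug$ we use $\frac akg\le(\frac ak)^p+(\frac ak)^{1-\sigma}g^2$. All remaining integrands on the right vanish on $\{a\le k\}$ and are at most
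$$
C(\rho-\rho')^{-2}\Big(\frac ak\Big)^p+C\Big(\frac ak\Big)^{1-\sigma}(u+g^2).
$$
Since $k^{\sigma-1}\ve\le\ve^\sigma$, \eqref{err} gives
\begin{equation}\label{cacc}
\sup_{t'\le0}\int\Psi\Big(\frac ak\Big)\zeta^2+\int_{-1}^0\|y\zeta\|_{H^1}^2+\frac1k\iint_{Q_{\rho'}\cap\{a>2k\}}u^2\le CN .
\end{equation}
As $1-\sigma+\frac2n=p$, the H\"older and Sobolev inequalities imply
$$
A(2k,\rho')\le C\iint(y\zeta)^2\Big(\Psi\Big(\frac ak\Big)\zeta^2\Big)^{\frac2n}\le CN^{1+\frac2n}.
$$

For $K\ge1$ let $k_j=2^jK\ve$, $\rho_j=\frac12+2^{-j-1}$ and $A_j=A(k_j,\rho_j)$. Then $A_0\le K^{-1}$ and
$$
A_{j+1}\le C'\big(4^j(A_j+\ve^\sigma)\big)^{1+\frac2n},
$$
with $C'\ge1$ independent of $K$. Fix $K$ by $K^{2/n}=2^{n+4}C'$, and $\ve_\theta$ by $\ve_\theta^\sigma=K^{-1}\theta^{n+2}$. Induction yields $A_j\le K^{-1}2^{-(n+2)j}$ for $j\le J$. In particular $A_J+\ve^\sigma\le2\theta^{n+2}$, and $k_J=K\ve/\theta$. Using \eqref{cacc} once more, we obtain
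$$
\iint_{Q_\theta}u^p\le Ck_J^p\theta^{n+2},\qquad\iint_{Q_\theta}u^2\le Ck_J^2\theta^{n+2}+Ck_J\theta^{n},
$$
with $C$ independent of $\theta$. Thus $H(P,\theta r)\le C\theta\ve$ and $D(P,\theta r)\le C\theta\ve$.
\end{proof}

\begin{lemma}\label{decay}
There is $\ve_0>0$ such that if $P=(x,t)$, $R\le1$, $R^2<t$ and $Y(P,R)\le\ve_0$, then
$$
E(P,r)\le C(r/R)^{\frac12}\qquad\hbox{for all }r\le R .
$$
\end{lemma}
\begin{proof}
Let $r\le R$ and rescale at $(P,r)$. Testing the equation in \eqref{struct} with a cutoff gives $\iint_{Q_{1/2}}u^2\le C\iint_{Q_1}(u+|\nabla a|+ug)$. We estimate the right-hand side by \eqref{f2}, Lemma \ref{morrey} and
$$
\|ug\|_{L^1}\le\|u\|_{L^1}^{1/2}\|u\|_{L^2}^{1/2}\|g\|_{L^4}.
$$
Interpolating also $L^p$ between $L^1$ and $L^2$, we arrive at
\begin{equation}\label{EY}
E(P,r/2)\le CY(P,r)^{\frac14}.
\end{equation}

Next put $\Lambda(r)=\max\{1,\sup_{r\le\rho\le4}\rho^{-1/2}E(P,\rho)\}$. The bracket in \eqref{G} is bounded, and it is at most $C\Lambda(r)r^{1/2}$ because $Y\le CE$. Hence
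$$
E(P,r)+G(P,r)\le C_2\Lambda(r)r^{\frac12}\qquad(r\le1).
$$
Fix $\theta=2^{-J}$ such that $C_1C_2\theta^{1/2}\le1$. For $\lambda\in(0,\frac12)$ let $\Lambda_0=\Lambda(\theta\lambda R)$. We use Lemma \ref{morrey} for $\rho\ge R/2$ and \eqref{EY} for $\theta\lambda R\le\rho\le R/2$ to see that
$$
\Lambda_0(\lambda R)^{\frac12}\le C\lambda^{\frac12}+C(\lambda)\ve_0^{\frac14}.
$$
We choose first $\lambda$ and then $\ve_0$ so that this is at most $\ve_\theta/C_2$.

If $r\le\lambda R$ and $\Lambda(r)\le\Lambda_0$, then Lemma \ref{step} applies with $\ve=C_2\Lambda_0r^{1/2}$, and gives $E(P,\theta r)\le\Lambda_0(\theta r)^{1/2}$. By induction over the intervals $[\theta^{j+1}\lambda R,\theta^j\lambda R]$, we conclude that $\Lambda(r)\le\Lambda_0\le CR^{-1/2}$ for all $r\le R$.
\end{proof}

To pass from integral to pointwise information, we need a local maximum principle which allows for the time-dependent weight $m$.

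\begin{lemma}\label{DG}
Rescale at $(P,r)$, where $r\le1$ and $r^2<t$, and suppose that $u+g\le L$ in $Q_\rho$ for some $\rho\in(0,1]$. Let $\ell>0$, and let $y=a/\ell$ or $y=\log(1+\ell/a)$. Then
$$
y(0,0)\le C(L,\rho)\big(Z^{\frac12}+Z^{\frac1{n+4}}\big),\qquad\hbox{where }Z=\iint_{Q_\rho}y^2 .
$$
\end{lemma}
\begin{proof}
In both cases $y=\phi(a)$, where $\phi\ge0$, $s|\phi'|\le1+\phi$ and $0\le s^2\phi''\le1$. Moreover $|m_t|\le C$ and $|f|\le Ca$ in $Q_\rho$. For $k>0$ put
$$
k_j=k(1-2^{-j}),\qquad\rho_j=\frac\rho2(1+2^{-j}),\qquad Z_j=\iint_{Q_{\rho_j}}(y-k_j)_+^2 .
$$
We use \eqref{ren} with $\Phi=(\phi-k_{j+1})_+^2$ and a cutoff $\zeta$ between $Q_{\rho_{j+1}}$ and $Q_{\rho_j}$. The function $y_j=(y-k_{j+1})_+\zeta$ then satisfies
$$
\sup_{t'\le0}\int y_j^2+\int_{-1}^0\|y_j\|_{H^1}^2\le C4^j\iint_{Q_{\rho_j}\cap\{y>k_{j+1}\}}(1+y)^2\le C16^j(1+k^{-2})Z_j .
$$
The set $Q_{\rho_j}\cap\{y>k_{j+1}\}$ has measure at most $4^{j+1}k^{-2}Z_j$. The parabolic Sobolev inequality therefore gives
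$$
Z_{j+1}\le C64^j(1+k^{-2})k^{-\frac4{n+2}}Z_j^{1+\frac2{n+2}}.
$$
Thus $Z_j\to0$, and hence $y(0,0)\le k$, whenever $Z\le c\min\{k^2,k^{n+4}\}$.
\end{proof}

\begin{lemma}\label{epsreg}
Let $\ve_1=2^{-n}\ve_0$. There is $C_3>0$ such that if $P=(x,t)$, $R\le1$, $R^2<t$ and $Y(P,R)\le\ve_1$, then
$$
u\le C_3R^{-2}\quad\hbox{and}\quad g\le C_3R^{-1}\qquad\hbox{in }\overline{Q_{R/8}(P)} .
$$
\end{lemma}
\begin{proof}
Let $P'$ maximize $(\frac R2-d(\cdot,P))^2u$ over $\overline{Q_{R/2}(P)}$. Put $l=\frac R2-d(P',P)$ and $r=u(P')^{-1/2}$, so that the maximum equals $l^2/r^2$.

Suppose that $l\ge4r$. Then $u\le4r^{-2}$ in $Q_{2r}(P')$, and $g\le C/r$ in $Q_r(P')$ by \eqref{gsup}. Lemma \ref{DG} at $(P',r)$, with $y=a$, shows that $D(P',r)\ge c$. On the other hand $Y(P',R/2)\le\ve_0$, so that $D(P',r)\le C(r/R)^{1/2}$ by Lemma \ref{decay}. Hence $r\ge cR\ge cl$.

In all cases, therefore, $l/r\le C$. This gives $u\le CR^{-2}$ in $Q_{R/4}(P)$, and \eqref{gsup} gives the bound for $g$.
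\end{proof}

The next lemma is a converse: where $Y$ is not small, $u$ is large in the pointwise sense.

\begin{lemma}\label{low}
For each $\ve\in(0,\ve_1]$ there is $c(\ve)>0$ such that if $P=(x,t)$, $R\le r_\Omega/2$, $R^2<t$ and $Y(P,R)\ge\ve$, then $u(P)\ge c(\ve)R^{-2}$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $\ve$. The function $Y(P,\cdot)$ is continuous and tends to zero at the origin, so $Y(P,r)=\ve$ for some $r\le R$. Rescale at $(P,r)$. By Lemma \ref{epsreg}, $u+g\le2C_3$ in $Q_{1/8}$. Since $\iint_{Q_1}u=\ve$ and $\iint_{Q_1}u^2\le C$, there are $c_1>0$ and $\rho\in(0,\frac18]$, independent of $P$ and $r$, such that
\begin{equation}\label{meas}
\int_{-1}^{-\rho^2}\omega(s)\,ds\ge c_1,\qquad\hbox{where }\omega(s)=|B_1\cap\{a(\cdot,s)>c_1\}| .
\end{equation}

Let $\Phi(s)=\log(1+\frac1s)$, $y=\Phi(a)$, $\zeta=\min\{1,(2-|x'|)_+\}$ and $I=\int my\zeta^2$. We have $\Phi'^2\le\Phi''\le s^{-2}$ and $-s\Phi'=\frac1{1+s}$. By \eqref{struct}, $f\Phi'\le C$ and $m_t(\Phi-a\Phi')\le C(y+1)$. Thus \eqref{ren} gives
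\begin{equation}\label{log}
I'+\frac12\int|\nabla y|^2\zeta^2\le CI+C\psi\quad\hbox{on }(-1,0),\qquad\psi=1+\int_{B_2}g^2,
\end{equation}
and $\int_{-1}^0\psi\le C$ by Lemma \ref{morrey}.

Let $\bar y$ be the mean of $y$ over $B_1$. We apply the Poincar\'e inequality on each superlevel set of $\zeta^2$ and integrate over the levels, which gives
\begin{equation}\label{poin}
\int(y-\bar y)^2\zeta^2\le C\int|\nabla y|^2\zeta^2 .
\end{equation}
Since $y\le C$ on a subset of $B_1$ of measure $\omega$, we deduce that $\omega\bar y^2$, and then $\omega I^2$, is at most $C+C\int|\nabla y|^2\zeta^2$. Hence $I'+c\omega I^2\le C'I+C'\psi$ for some $C'$. It follows that
$$
\tilde I(s)=e^{-C'(s+1)}I(s)-C'\int_{-1}^s\psi
$$
satisfies $\tilde I'\le-c\omega\tilde I_+^2$. By \eqref{meas}, $\tilde I\le C$ and thus $I\le C$ on $[-\rho^2,0]$. Integrating \eqref{log} over this interval and using \eqref{poin}, we obtain $\iint_{Q_\rho}y^2\le C$.

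Lemma \ref{DG} now gives $y(0,0)\le C$, that is, $a(0,0)\ge c$. In the original variables, $u(P)\ge cr^{-2}\ge cR^{-2}$.
\end{proof}

We can now exclude concentration.

\begin{lemma}\label{sup}
The function $u$ is bounded in $\Omega\times(0,T_{max})$.
\end{lemma}
\begin{proof}
Let $t_*=\min\{1,T_{max}/2\}$ and $R_0=\min\{r_\Omega/4,\sqrt{t_*}/3\}$. Given $P_0=(x_0,t_0)$ with $t_0\ge t_*$, define $r$ by $u(P_0)=2C_3r^{-2}$. It suffices to bound $r$ from below.

\emph{Step 1: a lower bound for $u$.} By Lemma \ref{epsreg}, $Y(P_0,R)>\ve_1$ for all $R\in[r,R_0]$. By Lemma \ref{morrey} and the Cauchy--Schwarz inequality, we can fix $\gamma\in(0,1)$, independent of $P_0$ and $R\le R_0$, such that
$$
\int_{t_0-\gamma R^2}^{t_0}\int_{B_R(x_0)}u\le C\gamma^{\frac12}R^n\le\frac{\ve_1}2R^n .
$$
We may assume that $r^2<\gamma R_0^2$. Let $R\in[r,R_0]$, $x\in B_R(x_0)$ and $P=(x,t_0-\gamma R^2)$. The cylinder $Q_{2R}(P)$ contains $B_R(x_0)\times(t_0-R^2,t_0-\gamma R^2)$, so $Y(P,2R)\ge2^{-n-1}\ve_1$. Lemma \ref{low} gives $u(P)\ge cR^{-2}$. Taking $s=\gamma R^2$, we find $c_2>0$ such that
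\begin{equation}\label{parab}
u(x,t_0-s)\ge\frac{c_2}s\qquad\hbox{if }r^2\le s\le\gamma R_0^2\hbox{ and }x\in B_{\sqrt s}(x_0).
\end{equation}

\emph{Step 2: destruction of the matrix.} Let $r^2\le\rho^2\le\gamma R_0^2$. From $w_t\le\eta w(1-u)$ and \eqref{parab} we infer that
\begin{equation}\label{wsmall}
\sup_{Q_\rho(P_0)}w\le C\exp\Big(-\eta\int_{\rho^2}^{\gamma R_0^2}\frac{c_2}s\,ds\Big)\le C\rho^{\alpha},\qquad\alpha=2\eta c_2 .
\end{equation}
Since $w$ is bounded, the bound $C\rho^\alpha$ holds for all $\rho\in[r,1]$ after enlarging $C$.

\emph{Step 3: a second weight.} Fix $\lambda\in(0,1]$ with $\lambda m\le1$ and $\lambda\tau\le1$. For $t_0-R_0^2\le t\le t_0$ put
$$
\varphi(x,t)=\int_{s(t)}^3\Gamma(s',x,x_0)\,ds',\qquad s(t)=r^2+\lambda(t_0-t).
$$
Then $\varphi_t=\lambda\Gamma(s(t),\cdot,x_0)$ and $\Delta\varphi=\Gamma(3,\cdot,x_0)-\Gamma(s(t),\cdot,x_0)$. Therefore both
$$
m\varphi_t+\Delta\varphi\le C\qquad\hbox{and}\qquad\tau\varphi_t+\Delta\varphi\le C .
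$$
By \eqref{gauss}, $\varphi+|\nabla\varphi|\le Cd_r^{1-n}$; in particular $\varphi\le C$ at time $t_0-R_0^2$. We integrate \eqref{W} and use \eqref{b1}, \eqref{dyadic}, \eqref{f1}, \eqref{wsmall} and the bound $\iint_{Q_\rho(P_0)}g^2\le C\rho^n$. This gives
$$
\kappa\int_{t_0-R_0^2}^{t_0}\io u^2\varphi\le C+C\sum_{\rho=2^jr\le1}\big(\rho^{\frac{3\alpha}4}+\rho\big)\le C .
$$
In the region described in \eqref{parab}, on the other hand, \eqref{gauss} shows that
$$
\varphi(x,t_0-s)\ge\int_{2s}^{3s}\Gamma(s',x,x_0)\,ds'\ge cs^{1-\frac n2}.
$$
Hence
$$
C\ge\int_{r^2}^{\gamma R_0^2}s^{-2}\,s^{1-\frac n2}\,s^{\frac n2}\,ds=\log\frac{\gamma R_0^2}{r^2},
$$
which is the required lower bound for $r$.
\end{proof}

\begin{lemma}\label{global}
We have $T_{max}=\infty$, and \eqref{bd} and \eqref{upper} hold.
\end{lemma}
\begin{proof}
Lemmas \ref{local} and \ref{sup} give $T_{max}=\infty$, and \eqref{bd} then follows from \eqref{pot} and \eqref{b1}.

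Let $S_t$ be defined as in \eqref{S}, but for the single time $t$. By Lemma \ref{morrey}, $S_\infty=\limsup_{t\to\infty}S_t$ is finite. For large times, Lemmas \ref{basic} and \ref{signal}, and hence \eqref{struct}, hold with constants independent of the data. Given these, the estimates of Sections 3 and 4 at a time $t$ involve only an interval of fixed length preceding $t$. For large $t$ we may therefore repeat Section 3 with $2S_\infty$ in place of $S$. Instead of \eqref{close} we obtain
$$
S_\infty\le C+C_0(2S_\infty)^{\frac78}+\frac{S_\infty}2,
$$
with constants independent of the data. The constants of the present section are then also independent of the data for large $t$, which proves \eqref{upper}.
\end{proof}

\section{Uniform persistence of $u$}
In this section, constants are independent of the initial data. The letter $T$ denotes a large time, which may depend on the data and will be increased finitely many times. Let $M(t)=\io u(\cdot,t)$. By \eqref{upper}, for $t\ge T$ we have
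$$
u+g+w+|m_t|\le C,\qquad|f|\le Cu,\qquad|M'|\le CM .
$$

\begin{lemma}\label{harnack}
For all large $t$ and all $x\in\ob$, we have $cM(t)\le u(x,t)\le CM(t)$.
\end{lemma}
\begin{proof}
We combine \eqref{ren} for $\Phi(s)=s^2$ and $\zeta\equiv1$ with Nash's inequality $\|a\|_{L^2}^{2+4/n}\le C\|a\|_{H^1}^2\|a\|_{L^1}^{4/n}$. This shows that $F=M^{-2}\io ma^2$ satisfies $F'\le CF-cF^{1+2/n}$, so that $F\le C$ for $t\ge T+1$. Lemma \ref{DG} with $r=\rho=1$ and $y=a/M(t)$ gives the upper bound.

It follows that, at each time in $(t-2,t)$, the set $\{a>cM(t)\}$ has measure at least $c$. By the Poincar\'e inequality, $y=\log(1+M(t)/a)$ thus satisfies $\io y^2\le C+C\io|\nabla y|^2$ at these times. With $\zeta\equiv1$ and $I=\io my$, \eqref{ren} yields
$$
I'+cI^2+c\io y^2\le C\qquad\hbox{on }(t-2,t).
$$
Hence $I(t-1)\le C$ and $\int_{t-1}^t\io y^2\le C$. Lemma \ref{DG} gives $y(\cdot,t)\le C$, which is the lower bound.
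\end{proof}

Near $(0,0,1)$, the growth of the mass is decided at second order. The next lemma shows that degradation of the matrix by the enzyme gives it a positive sign.

\begin{lemma}\label{growth}
There are $\delta>0$ and $c_*>0$ such that for all large $t$,
$$
M(t)\le\delta\quad\hbox{implies}\quad M'(t)\ge c_*M(t)^2 .
$$
\end{lemma}
\begin{proof}
We have $w\le1+\|w_0\|_{L^\infty}e^{-\eta t}$, so Lemma \ref{harnack} gives
$$
(1/M)'\le C+\mu\|w_0\|_{L^\infty}e^{-\eta t}/M .
$$
Thus $1/M$ grows at most linearly, and every exponentially decaying function is eventually smaller than $M^2$. After increasing $T$, we have $w\le1+M^2$ and $(1/M)'\le C$ for $t\ge T$. The latter implies
\begin{equation}\label{past}
M(s)\le C(1+t-s)M(t)\qquad(T\le s\le t).
\end{equation}
By the variation-of-constants formula, Lemma \ref{harnack} and \eqref{past}, we may also assume that $v\ge cM$ and $v+|\nabla v|\le CM$ for $t\ge T$.

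Let $q(\cdot,t)=\int_T^te^{-\eta(t-s)}(v+\eta u)(\cdot,s)\,ds$. A direct computation gives
$$
(\partial_t+\eta)(w-1+q)=(1-w)(v+\eta u)-\eta(1-w)^2\le\frac{(v+\eta u)^2}{4\eta}\le CM^2 .
$$
By \eqref{past}, it follows that $1-w\ge q-CM^2$ for large $t$. The part of $q$ which comes from $v$ is at least $cM$. Inserting this into $M'=\mu\io u(1-w-u)$, we find $c_*>0$ such that for large $t$, with $\ell=M(t)$,
\begin{equation}\label{Mprime}
M'(t)\ge2c_*\ell^2-C\ell^3-C\ell\int_T^te^{-\eta(t-s)}\|u(\cdot,s)-u(\cdot,t)\|_{L^1}\,ds .
\end{equation}

Suppose now that $\ell\le\delta\le1$ and $M'(t)<c_*\ell^2$. Then $\io u(1-w)\le C\ell^2$ at time $t$. Together with $w\le1+\ell^2$ and Lemma \ref{harnack}, this gives $\|1-w(\cdot,t)\|_{L^1}\le C\ell$. Let $L\ge1$ and $t\ge T+2L$, and let $C_L$ denote constants depending on $L$. Since $|w_t|\le C(|1-w|+M)$, Gronwall's lemma applied backward in time shows that
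$$
\|1-w\|_{L^1}+\|m_t\|_{L^1}\le C_L\ell\qquad\hbox{on }[t-2L,t].
$$
On the same interval we consequently have
$$
\|f\|_{L^1}+|M-\ell|+\|u-e^\xi a\|_{L^1}\le C_L\ell^2 .
$$
In particular, the mean of $a$ differs from the constant $\bar a=e^{-\xi}\ell/|\Omega|$ by at most $C_L\ell^2$. We use \eqref{ren} with $\Phi(s)=(s-\bar a)^2$ and $\zeta\equiv1$, and with $|b|^2\le C_L\ell^2$ in place of $g^2$. By the Poincar\'e inequality, $Z=\io m(a-\bar a)^2$ satisfies
$$
Z'+cZ\le C_L\ell^3\quad\hbox{on }[t-2L,t],\qquad Z(t-2L)\le CL^2\ell^2 .
$$
Hence, with a smaller $c$,
$$
\|u(\cdot,s)-u(\cdot,t)\|_{L^1}\le\big(CLe^{-cL}+C_L\ell^{\frac12}\big)\ell\qquad\hbox{for }s\in[t-L,t].
$$
For $s<t-L$ we use \eqref{past} instead. Then \eqref{Mprime} becomes
$$
M'(t)\ge\big(2c_*-CLe^{-cL}-C_L\delta^{\frac12}\big)\ell^2 .
$$
If we fix first $L$ large and then $\delta$ small, this contradicts $M'(t)<c_*\ell^2$.
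\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} Existence, uniqueness, \eqref{bd} and \eqref{upper} are contained in Lemmas \ref{local} and \ref{global}. By Lemma \ref{growth}, at large times $(1/M)'\le-c_*$ as long as $M\le\delta$. Hence $M(t)\ge\delta$ for all large $t$. Lemma \ref{harnack} then gives \eqref{lower}, after enlarging $K_*$ if necessary.\hfill$\Box$

\end{document}
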